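\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cz}{\mathcal Z}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ind}{{\bf 1}}

\title[Fluctuations of the number of ancestors]{A short proof of the
fluctuations of the number of ancestors in a branching population with
non-neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 60J80, 92D10; Secondary: 60F05, 60G10, 60G55}
\keywords{non-neutral mutation, branching process, immigration, number of
ancestors, fluctuations, MRCA}

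\begin{abstract}
We give a short proof of the theorem of Bi and Delmas on the joint
fluctuations of the population size and of the number of ancestors in a
stationary branching population with non-neutral mutations. The proof
consists of a central limit theorem for a compensated Poisson sum and of one
variance bound. With a deterministic centering, it applies to every mutation
rate measure for which the population is finite. It shows that the conditions
of Bi and Delmas are also necessary, and it contains their result on stable
mutation rates. We also give direct proofs of the continuity of the population
size and of the bottleneck effect, and we prove their conjecture on the type
of the most recent common ancestor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

A continuous-state branching (CB) process with immigration describes a
population whose size is random and stationary. Such a population has a finite
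number $M_s$ of ancestors $s$ units of time in the past, and $M_s$ tends to
infinity as $s$ goes down to $0$. \textsc{Bi} and \textsc{Delmas} \cite{bd}
introduced a model in which the immigrants have different fitnesses. They
obtained the joint fluctuations of $M_s$ and of the population size
\cite[Theorem 6.6]{bd}. Our aim is to give a simpler proof of this theorem.
Statement numbers in \cite{bd} refer to the arXiv version.

\subsection{Earlier work}

In the neutral model, where all immigrants have the same fitness,
\textsc{Chen} and \textsc{Delmas} \cite{cd} found the first order of $M_s$
and, for a quadratic branching mechanism, its fluctuations. They also found a
bottleneck effect at the time of the most recent common ancestor (MRCA). The
process of the number of ancestors in that model is studied further in
\textsc{Bi} and \textsc{Delmas} \cite{bd2}.

For non-neutral mutations, the only proof of the fluctuations we know of is
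that of \cite{bd}. It computes a Laplace transform in three variables, extends
it by analyticity to a domain which does not depend on $s$, and then estimates
the resulting integral from both sides. It also uses the continuity of the
population size. Stable mutation rates of index at least $1/2$ are not covered
by the theorem, and require a second computation \cite[Proposition 7.3]{bd}.

\subsection{The model}

Fix $\beta>0$. Families of type $\theta>0$ immigrate at rate
$2\beta\,dt\,\mu(d\theta)$, where $\mu$ is called the mutation rate measure.
A family of type $\theta$ starts from an infinitesimal mass and evolves as a
CB process with branching mechanism
$\psi_\theta(\lambda)=2\beta\theta\lambda+\beta\lambda^2$. Small types are
thus advantageous. We write $Z_t$ for the total mass at time $t$.

\subsection{Presentation of the results}

Section \ref{sec:prelim} states the classical facts on which we rely, and
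Section \ref{sec:Z} defines the model. The main result (Theorem
\ref{theo:main}) is proved in Section \ref{sec:fluct}. The idea is to center
$Z_0$ and $M_s$ conditionally on the population at time $-s$. This leaves a
compensated Poisson sum, which is asymptotically Gaussian, and three remainder
terms. A single formula shows that each remainder has variance $o(s)$, so that
it can be replaced by its mean. Two of the means cancel. The third one, $b(s)$,
is negligible exactly under the conditions of \cite{bd}. We use no joint
Laplace transform, no analytic continuation and no path regularity of $Z$.
In Section \ref{sec:stable}, the stable case follows from a change of variable
in $b(s)$.

Two ingredients are taken from \cite{bd}: the conditional Poisson law of $M_s$,
used there for the first order of $M_s$, and the interpretation of the
deterministic term of the stable case as a law of large numbers. Our proof
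makes this interpretation quantitative for every $\mu$. No result of \cite{bd}
is assumed.

The last two sections are complements, and are not used for Theorem
\ref{theo:main}. Section \ref{sec:cont} treats the continuity of $Z$ (Theorem
\ref{theo:cont}). In Section \ref{sec:mrca}, we recover the bottleneck effect
(Proposition \ref{prop:bottle}) and show that the MRCA has a stochastically
more advantageous type than a random individual (Proposition \ref{prop:type}).
The latter is proved in \cite{bd} for stable mutation rates, and conjectured
there in general.

\section{Preliminaries and notations}
\label{sec:prelim}

We write $\langle\nu,f\rangle=\int f\,d\nu$, and $\xi$ denotes an exponential
random variable with mean $1$. We use the standard properties of Poisson point
measures (PPM), see \textsc{Kingman} \cite{k}. In particular, if the intensity
is $\nu$ and $F\in L^1(\nu)$, then the sum $S$ of $F$ over the atoms satisfies
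$\rE[\re^{\ri S}]=\exp\langle\nu,\re^{\ri F}-1\rangle$, and its $n$-th cumulant
is $\langle\nu,F^n\rangle$ when $F\in L^n(\nu)$ (Campbell's formulas).

For $\theta,t>0$, set:
\[
\Delta^\theta_t=\frac{1-\re^{-2\beta\theta t}}{2\theta},\qquad
\Delta^\theta_\infty=\frac1{2\theta}
\qquad\text{and}\qquad
c^\theta(t)=\frac{2\theta}{\re^{2\beta\theta t}-1}\cdot
\]
We write $\Delta_t$ and $c(t)$ when these are seen as functions of $\theta$.
For fixed $\theta$, both $\Delta^\theta_t/(\beta t)$ and $\beta t\,c^\theta(t)$
belong to $(0,1]$ and tend to $1$ as $t$ goes down to $0$. We also have:
\begin{equation}
\label{eq:elem}
c^\theta(t)\Delta^\theta_t=1-2\theta\Delta^\theta_t
\qquad\text{and}\qquad
\theta\Delta^\theta_t\le 1-\beta t\,c^\theta(t)\le 2\theta\Delta^\theta_t.
\end{equation}
With $x=2\beta\theta t$, the two inequalities read $x\le\sinh x$ and
$1-\re^{-x}\le x$.

Let $\N^\theta$ be the excursion measure of the height process $H$ associated
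with $\psi_\theta$. This process is a reflected Brownian motion with drift, and
it codes the genealogical tree of a family. Its local time $Y_t=Y_t(H)$ at
level $t$ is the mass of the family at age $t$. The path $Y$ is continuous on
$\R$, positive on an interval $(0,\zeta)$ and zero elsewhere, and
$\zeta=\max H$ is the lifetime of the family. We need two classical facts, see
\textsc{Li} \cite[Chapter 3]{l} and \textsc{Duquesne} and \textsc{Le Gall}
\cite{dlg1,dlg2}.

\begin{itemize}
\item[(F1)] For $t>0$, we have $\N^\theta[\zeta\ge t]=\N^\theta[Y_t>0]=c^\theta(t)$.
Given $\{Y_t>0\}$, the mass $Y_t$ is distributed as $\Delta^\theta_t\,\xi$.
\item[(F2)] Let $a,s>0$. Under $\N^\theta$, conditionally on $(Y_r,r\le a)$,
the excursions $H_k$ of $H$ above level $a$ form a PPM with intensity
$Y_a\,\N^\theta[dH]$, and $Y_{a+s}=\sum_k Y_s(H_k)$.
\end{itemize}
The ancestors at age $a$ of the individuals alive at age $a+s$ are, by
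definition, the excursions $H_k$ which reach height $s$. Almost everywhere,
these are the ones such that $Y_s(H_k)>0$.

By (F1), we have $\N^\theta[Y_r^n]=n!\,\re^{-2\beta\theta r}(\Delta^\theta_r)^{n-1}$.
Since $\partial_r\Delta^\theta_r=\beta\re^{-2\beta\theta r}$, we get for
$n\ge1$ and $t\in(0,\infty]$:
\begin{equation}
\label{eq:mom}
2\beta\int_0^t\N^\theta[Y_r^n]\,dr=2\,(n-1)!\,(\Delta^\theta_t)^n.
\end{equation}

\section{Definition and moments of the total size process}
\label{sec:Z}

Let $\mu$ be a non-zero $\sigma$-finite measure on $(0,\infty)$, and let
$\sum_{i\in I}\delta_{(t_i,\theta_i,H^i)}$ be a PPM with intensity
$2\beta\,dt\,\mu(d\theta)\,\N^\theta[dH]$, where $t$ ranges over $\R$. Family
$i$ has birth time $t_i$, type $\theta_i$, mass process $Y^i=Y(H^i)$ and
lifetime $\zeta_i$. The population and its size are the stationary processes:
\[
\cz_t=\sum_{i\in I}Y^i_{t-t_i}\,\delta_{\theta_i}
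\qquad\text{and}\qquad
Z_t=\langle\cz_t,1\rangle,\qquad t\in\R.
\]
For $s>0$, let $M_s$ be the number of ancestors at time $-s$ of the population
alive at time $0$, summed over the families born before $-s$.

The next result is Theorem 3.1 of \cite{bd}. We include its short proof, which
is the same as there.

\begin{theo}
\label{theo:finite}
For $t\in\R$ and $\lambda>0$, we have
$\rE[\re^{-\lambda Z_t}]=\exp\big(-2\int\log(1+\frac{\lambda}{2\theta})\,\mu(d\theta)\big)$.
The variable $Z_t$ is a.s.\ finite if and only if:
\begin{equation}
\label{eq:H}
\int_0^\infty\log\Big(1+\frac1\theta\Big)\,\mu(d\theta)<\infty.
\end{equation}
\end{theo}

Condition \eqref{eq:H} says that $\mu$ is locally finite on $(0,\infty)$, and
integrates $|\log\theta|$ near $0$ and $1/\theta$ near infinity.

\begin{proof}
By (F1), we have
$\beta\,\N^\theta[1-\re^{-\lambda Y_r}]=\partial_r\log(1+\lambda\Delta^\theta_r)$.
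Integrating in $r$ and using the exponential formula gives the Laplace
transform. As $\lambda$ goes down to $0$, it tends to $1$ if \eqref{eq:H}
holds. Otherwise it vanishes for all $\lambda>0$.
\end{proof}

\textbf{Condition \eqref{eq:H} is in force in the rest of the paper.}
For $s>0$, we set:
\[
m(s)=2\langle\mu,\Delta_s\rangle
\qquad\text{and}\qquad
b(s)=\int_0^\infty\big(1-\beta s\,c^\theta(s)\big)\,\frac{\mu(d\theta)}{\theta}\cdot
\]
As $\Delta^\theta_s\le\min(\beta s,1/(2\theta))$, condition \eqref{eq:H} and
dominated convergence show that $m(s)$ is finite and tends to $0$ with $s$.
By \eqref{eq:elem}, we have $m(s)/2\le b(s)\le m(s)$.

The following lemma will control all the remainder terms. It does not require
$\rE[Z_0]<\infty$.

\begin{lem}
\label{lem:var}
Let $s>0$ and $t\in(0,\infty]$, and let $f\ge0$ be a measurable function such
that $f\Delta_t\le\Delta_s$. Then $J=\sum_{-t<t_i<0}f(\theta_i)\,Y^i_{-t_i}$ has
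mean $2\langle\mu,f\Delta_t\rangle$ and variance at most $\beta s\,m(s)$.
\end{lem}

\begin{proof}
Campbell's formulas and \eqref{eq:mom}, with $n=1$ and $n=2$, give the mean and:
\[
{\rm Var}(J)=2\langle\mu,(f\Delta_t)^2\rangle
\le 2\langle\mu,\Delta_s^2\rangle\le\beta s\,m(s).\qedhere
\]
\end{proof}

\section{Fluctuations of the number of ancestors}
\label{sec:fluct}

Let $G$ and $G'$ be standard Gaussian random variables such that $G$, $G'$ and
$Z_0$ are independent.

\begin{theo}
\label{theo:main}
As $s$ goes down to $0$, we have:
\begin{equation}
\label{eq:main}
\left(Z_0,\ \frac{Z_0-Z_{-s}}{\sqrt{\beta s}},\
\frac{\beta sM_s-Z_{-s}+b(s)}{\sqrt{\beta s}}\right)
\xrightarrow{\ (d)\ }
\left(Z_0,\ \sqrt{Z_0}\,(G+G'),\ \sqrt{Z_0}\,G\right).
\end{equation}
In particular, the first two coordinates converge in distribution to
$(Z_0,\sqrt{2Z_0}\,G)$. Moreover, \eqref{eq:main} holds with $0$ in place of
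$b(s)$ if and only if:
\begin{equation}
\label{eq:cond}
\lim_{A\to\infty}\sqrt A\int_{(A,\infty)}\frac{\mu(d\theta)}{\theta}=0
\qquad\text{and}\qquad
\lim_{A\to\infty}\frac{\mu((0,A])}{\sqrt A}=0.
\end{equation}
\end{theo}

Theorem 6.6 of \cite{bd} consists of the convergence of the first two
coordinates and of the sufficiency of \eqref{eq:cond}.

\begin{proof}
\emph{Step 1: decomposition.}
Mark each of the $M_s$ ancestors with its type and with the mass $y_k$ of its
descendants at time $0$. Apply (F2) and (F1) to every family born before $-s$,
and superpose. Conditionally on $\cz_{-s}$, the marks form a PPM with finite
intensity:
\begin{equation}
\label{eq:int}
\cz_{-s}(d\theta)\;c^\theta(s)\;\rP(\Delta^\theta_s\,\xi\in dy).
\end{equation}
The corresponding compensated sums are:
\[
U_s=\sum_{k=1}^{M_s}y_k-\langle\cz_{-s},c(s)\Delta_s\rangle
\qquad\text{and}\qquad
V_s=\beta s\,\big(M_s-\langle\cz_{-s},c(s)\rangle\big).
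\]
Let $I_s$ be the mass at time $0$ of the families born after $-s$, so that
$Z_0=\sum_k y_k+I_s$. The identity in \eqref{eq:elem} gives:
\begin{equation}
\label{eq:dec}
\begin{aligned}
Z_0-Z_{-s}&=U_s+I_s-\langle\cz_{-s},2\theta\Delta_s\rangle,\\
\beta sM_s-Z_{-s}&=V_s-\langle\cz_{-s},1-\beta s\,c(s)\rangle.
\end{aligned}
\end{equation}

\emph{Step 2: the remainders.}
Lemma \ref{lem:var} applies to $I_s$, with $t=s$ and $f=1$. By stationarity and
\eqref{eq:elem}, it applies to the two brackets in \eqref{eq:dec}, with
$t=\infty$ and $f=2\theta\Delta_s$ or $f=1-\beta s\,c(s)$. The three means are
respectively $m(s)$, $m(s)$ and $b(s)$. The three variances are at most
$\beta s\,m(s)=o(s)$. Hence, in $L^2$:
\begin{equation}
\label{eq:L2}
Z_0-Z_{-s}=U_s+o(\sqrt s)
\qquad\text{and}\qquad
\beta sM_s-Z_{-s}+b(s)=V_s+o(\sqrt s).
\end{equation}

\emph{Step 3: the Gaussian limit.}
Fix $\rho,\lambda,\eta\in\R$ and set $g(x)=\re^{\ri x}-1-\ri x$. By
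\eqref{eq:int}, Campbell's formula and then stationarity, we have:
\begin{equation}
\label{eq:char}
\rE\Big[\re^{\ri\rho Z_{-s}+\ri(\lambda U_s+\eta V_s)/\sqrt{\beta s}}\Big]
=\rE\Big[\re^{\ri\rho Z_{-s}+\langle\cz_{-s},\varphi_s\rangle}\Big]
=\rE\Big[\re^{\ri\rho Z_0+\langle\cz_0,\varphi_s\rangle}\Big],
\end{equation}
where:
\[
\varphi_s(\theta)=c^\theta(s)\,\rE\left[g\left(\sqrt{\beta s}\,
\Big(\eta+\lambda\xi\,\frac{\Delta^\theta_s}{\beta s}\Big)\right)\right].
\]
We have $|g(x)|\le x^2/2$ and $g(x)\sim-x^2/2$ at $0$. Recall that
$\beta s\,c^\theta(s)$ and $\Delta^\theta_s/(\beta s)$ lie in $(0,1]$ and tend
to $1$. So $\varphi_s(\theta)$ is bounded uniformly in $s$ and $\theta$, and for
each $\theta$:
\[
\lim_{s\downarrow0}\varphi_s(\theta)=-\tfrac12\,\rE\big[(\eta+\lambda\xi)^2\big]
=-\tfrac12\big((\lambda+\eta)^2+\lambda^2\big).
\]
The measure $\cz_0$ is a.s.\ finite and ${\rm Re}\,\varphi_s\le0$. By dominated
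convergence, first for $\cz_0$ and then for $\rP$, \eqref{eq:char} tends to
$\rE[\exp(\ri\rho Z_0-Z_0((\lambda+\eta)^2+\lambda^2)/2)]$. This is the
characteristic function of the limit in \eqref{eq:main}. With \eqref{eq:L2},
we obtain \eqref{eq:main} with $Z_{-s}$ as first coordinate. The convergence of
the second coordinate implies that $Z_0-Z_{-s}$ tends to $0$ in probability,
and \eqref{eq:main} follows.

\emph{Step 4: the centering.}
A deterministic shift preserves a limit in distribution if and only if it tends
to $0$. So $b(s)$ can be dropped if and only if $b(s)=o(\sqrt s)$, that is
$m(s)=o(\sqrt s)$. Now $\Delta^\theta_s$ lies between two positive multiples of
$\min(s,1/\theta)$, with constants depending only on $\beta$. With $A=1/s$, we
have:
\[
\frac1{\sqrt s}\int_0^\infty\min\Big(s,\frac1\theta\Big)\,\mu(d\theta)
=\frac{\mu((0,A])}{\sqrt A}+\sqrt A\int_{(A,\infty)}\frac{\mu(d\theta)}{\theta}\cdot
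\]
Thus $m(s)=o(\sqrt s)$ is equivalent to \eqref{eq:cond}.
\end{proof}

\begin{rem}
In Step 3, the term $(\lambda+\eta)^2$ is $\rE[\eta+\lambda\xi]^2$ and the term
$\lambda^2$ is ${\rm Var}(\lambda\xi)$. So $G$ comes from the Poisson number of
ancestors, and $G'$ from the masses of their descendants.
\end{rem}

\section{Stable mutation rate measure}
\label{sec:stable}

Let $\mu(d\theta)=\kappa\,\theta^{\alpha-1}\,d\theta$ with $\kappa>0$ and
$\alpha\in(0,1)$, so that \eqref{eq:H} holds. The change of variable
$x=2\beta\theta s$ gives:
\[
b(s)=h(\alpha)\,(\beta s)^{1-\alpha},
\qquad\text{where}\qquad
h(\alpha)=\kappa\,2^{1-\alpha}\int_0^\infty
\Big(1-\frac{x}{\re^x-1}\Big)\,x^{\alpha-2}\,dx.
\]
The centering is thus negligible exactly when $\alpha<1/2$. In the other cases
we recover Proposition 7.3 of \cite{bd}.

\begin{cor}
As $s$ goes down to $0$, the pair
$\big(Z_0,(\beta s)^{\alpha-1}(\beta sM_s-Z_{-s})\big)$ converges in distribution
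to $(Z_0,\sqrt{Z_0}\,G-h(1/2))$ if $\alpha=1/2$, and to $(Z_0,-h(\alpha))$ if
$\alpha>1/2$.
\end{cor}

\begin{proof}
The second component of the pair equals $-h(\alpha)$ plus
$(\beta s)^{\alpha-1/2}$ times the third coordinate in \eqref{eq:main}.
\end{proof}

\section{Continuity of the total size process}
\label{sec:cont}

We return to a general $\mu$ satisfying \eqref{eq:H}. For $\varepsilon>0$, the
mean number of families alive at time $0$ and older than $\varepsilon$ is:
\begin{equation}
\label{eq:old}
2\beta\int_\varepsilon^\infty\langle\mu,c(r)\rangle\,dr
=2\int_0^\infty\log\Big(1+\frac1{\re^{2\beta\theta\varepsilon}-1}\Big)\,\mu(d\theta)<\infty.
\end{equation}
As $c(r)$ decreases with $r$, this also shows that $\langle\mu,c(r)\rangle$ is
finite for all $r>0$.

The next result is Theorem 3.3 of \cite{bd}. We use Kolmogorov's criterion, as
is done there, in the following form, see \textsc{Revuz} and \textsc{Yor}
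\cite[Theorem I.2.1]{ry} and its proof. If $X$ is continuous on $[0,1]$ and
$\rE[(X_t-X_u)^4]\le C(t-u)^2$, then
$K(X)=\sup_{t\ne u}|X_t-X_u|/|t-u|^{1/5}$ has an expectation bounded in terms of
$C$ only. We truncate according to lifetimes, which preserves stationarity and
so centers the increments.

\begin{theo}
\label{theo:cont}
Almost surely, the function $t\mapsto\sum_{i\in I}Y^i_{t-t_i}$ is finite and
continuous on $\R$.
\end{theo}

\begin{proof}
By stationarity, we can work on $[0,1]$. The families with
$\zeta_i>\varepsilon$ which are alive at some time in $[0,1]$ have mean number
$2\beta\int_{-1}^\infty\langle\mu,c(\max(r,\varepsilon))\rangle\,dr$, which is
finite by \eqref{eq:old}. So the families with $\zeta_i>1$ have a continuous
sum, and the processes:
\[
X^n_t=\sum_{i\in I}Y^i_{t-t_i}\ind_{\{1/n<\zeta_i\le1\}}
\]
are continuous. It remains to prove that their increasing limit $X$ is
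continuous.

Each $X^n$ is stationary with mean at most $m(1)$, so its increments are
centered. For $s\in(0,1]$, Campbell's formulas give
$\rE[(X^n_{t+s}-X^n_t)^4]\le k_4+3k_2^2$, where:
\[
k_p=2\beta\int_0^\infty\mu(d\theta)\int_{-s}^1\N^\theta\big[|Y_{r+s}-Y_r|^p\big]\,dr.
\]
Fix $\theta$, and write $\Delta=\Delta^\theta_s$ and $D=\Delta^\theta_1$, so that
$\Delta\le D\le1/(2\theta)$. For $r>0$, given $Y_r=y$, facts (F1) and (F2) show
that $Y_{r+s}$ is a Poisson sum with mean $y-2\theta\Delta y$ and $j$-th cumulant
at most $j!\,y\Delta^{j-1}$. Its mean is within $y\Delta/D$ of $y$, its variance
is at most $2y\Delta$, and its fourth central moment is at most
$24y\Delta^3+12y^2\Delta^2$. Hence, for $p\in\{2,4\}$ and a numerical constant
$C$:
\[
\N^\theta\big[|Y_{r+s}-Y_r|^p\big]
\le C\,(\Delta D)^{p/2}\,\N^\theta\big[Y_r/D+(Y_r/D)^p\big].
\]
By \eqref{eq:mom}, the range $r\in(0,1)$ contributes at most a numerical
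multiple of $(\Delta D)^{p/2}$ to the integrand of $k_p$. So does the range
$r\in(-s,0)$, whose contribution is $2(p-1)!\,\Delta^p$. Since
$\Delta\le\beta s$, $D\le\beta$ and $\langle\mu,\Delta_1\rangle<\infty$, we get
$k_p\le C's^{p/2}$, with $C'$ depending only on $\beta$ and $\mu$.

Kolmogorov's criterion now gives $\sup_n\rE[K(X^n)]<\infty$. By Fatou's lemma,
$\liminf_nK(X^n)$ is a.s.\ finite. As $X^n$ increases pointwise to $X$ and
$X_0\le Z_0<\infty$, the function $X$ is a.s.\ finite and H\"older continuous on
$[0,1]$.
\end{proof}

\section{Bottleneck effect and type of the MRCA}
\label{sec:mrca}

For each family alive at time $0$, let $a_i=-t_i$ be its age and
$y_i=Y^i_{a_i}$ its mass. The integral \eqref{eq:old} is finite and tends to
infinity as $\varepsilon$ goes down to $0$, and the ages are a.s.\ distinct. So
$Z_0>0$, and there is a unique oldest family $i_0$. Following \cite{bd}, we call
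$A=a_{i_0}$ the time to the MRCA and $\Theta=\theta_{i_0}$ the type of the MRCA.

\subsection{Bottleneck effect}

The following comparison is due to \cite{cd} in the neutral case and to
\cite[Proposition 5.3]{bd} in general.

\begin{prop}
\label{prop:bottle}
For all $z>0$, we have a.s.\ $\rP(Z_{-A}\le z\mid A)\ge\rP(Z_0\le z)$.
\end{prop}

\begin{proof}
Let $Z'_t$ be the mass at time $t<0$ of the families which are extinct at time
$0$. The process $Z'$ is independent of $A$, since they depend on disjoint parts
of the PPM. The families alive at time $0$ have no mass at time $-A$, so
$Z_{-A}=Z'_{-A}$. Finally, for fixed $a>0$, we have $Z'_{-a}\le Z_{-a}$, and
$Z_{-a}$ is distributed as $Z_0$.
\end{proof}

\subsection{Type of the MRCA and type of a random individual}

Let $\Theta_*$ be the type of an individual sampled at random at time $0$. Its
conditional distribution given $\cz_0$ is $\cz_0/Z_0$. We shall realize this
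sampling with exponential clocks, a classical device, see \textsc{Perman},
\textsc{Pitman} and \textsc{Yor} \cite{ppy}. The time scale $c^\theta(\cdot)$ that
we use for the clocks also appears in the neutral model, see \cite[Lemma 4.1]{bd2}.

\begin{prop}
\label{prop:type}
For all $q\ge0$, we have $\rP(\Theta_*\le q)\le\rP(\Theta\le q)$.
\end{prop}

\begin{proof}
By (F1), the triples $(\theta_i,y_i,a_i)$ form a PPM with intensity:
\[
2\beta\,\mu(d\theta)\,\frac{c^\theta(a)}{\Delta^\theta_a}\,
\re^{-y/\Delta^\theta_a}\,dy\,da.
\]
The map $a\mapsto c^\theta(a)$ is a decreasing bijection of $(0,\infty)$ with
derivative $-\beta c^\theta(a)/\Delta^\theta_a$, and
$1/\Delta^\theta_a=2\theta+c^\theta(a)$. Setting $v_i=c^{\theta_i}(a_i)$, we deduce
that the triples $(\theta_i,y_i,v_i)$ form a PPM with intensity:
\[
2\,\mu(d\theta)\,\frac{\re^{-2\theta y}}{y}\,dy\ \times\ y\,\re^{-yv}\,dv.
\]
Thus, given the pairs $(\theta_i,y_i)$, the $v_i$ are independent and exponential
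with rates $y_i$. The total rate $Z_0$ is finite, so their minimum is attained at
a unique index $i_*$, which equals $i$ with conditional probability $y_i/Z_0$.
Hence $\theta_{i_*}$ is distributed as $\Theta_*$.

By definition, $a_{i_0}\ge a_{i_*}$ and $v_{i_0}\ge v_{i_*}$. As $c^\theta(a)$ is
strictly decreasing both in $a$ and in $\theta$, this forces
$\Theta=\theta_{i_0}\le\theta_{i_*}$.
\end{proof}

\end{document}
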